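\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{coro}{Corollary}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Conditional Expectation of Correspondences and the Existence of Stationary Markov Perfect Equilibria: A Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the absolutely continuous laws of motion under which every discounted stochastic game, with action-dependent termination allowed, has a stationary Markov perfect equilibrium. The characterizing property is a conditional form of Lyapunov's convexity theorem. For an irreducible law of motion, it is equivalent to the convexity, and also to the compactness, of the conditional expectation of correspondences. When the set of available transitions does not depend on the state, the property is necessary already for games with finite actions and no termination. In particular, the nowhere equivalence condition in the existence theorem of He and Sun is necessary. We also obtain a new class of games with stationary equilibria, and show that the same property characterizes the existence of pure-strategy equilibria in large games on networks.
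\end{abstract}

\section{Introduction}\label{sec-intro}

Integrals and conditional expectations of correspondences are a basic tool for proving that equilibria exist in models with a continuum of agents or states.\footnote{See \cite{AB2006}, \cite{CV1977} and \cite{DE1976} for the theory, and \cite{HS2018} and \cite{Schmeidler1973} for applications.} The usual argument solves a convexified problem by a fixed point theorem, and then removes the convexification by a theorem of Lyapunov type. He and Sun \cite{HS2021} showed that ``nowhere equivalence'' of two $\sigma$-algebras is the exact condition for the second step for Banach valued correspondences, and that a class of large games has pure-strategy equilibria only under this condition. A central application of the method is to stationary Markov perfect equilibria of discounted stochastic games. To our knowledge, no characterization has been available there. This paper determines exactly which absolutely continuous laws of motion guarantee that such equilibria exist.

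The problem goes back to Shapley \cite{Shapley1953}. With a general state space and absolutely continuous transitions, Nowak and Raghavan \cite{NR1992} obtained stationary equilibria with public randomization. The randomization was removed for special transitions by Parthasarathy and Sinha \cite{PS1989}, Nowak \cite{Nowak2003} and Duggan \cite{Duggan2012}. He and Sun \cite{HS2017} unified these results under the condition of a decomposable coarser transition kernel. In the other direction, Levy and McLennan \cite{LM2015}, following Levy \cite{Levy2013}, constructed a game with no stationary equilibrium for one particular law of motion.\footnote{See \cite{JN2018} for a survey. Other results restrict the payoffs, impose conditions on the equilibrium payoff correspondence as in \cite{Page2016}, or let strategies depend on the previous state as in \cite{JN2016}.} These works leave open whether, for other laws of motion, equilibria might always exist for a reason unrelated to Lyapunov's theorem.

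To state the answer, describe a law of motion by a sequence of transition probabilities $Q_k(\cdot|s)$, each absolutely continuous with respect to a probability measure $\lambda$. A game is driven by this law if, at each state, the action profile selects a mixture of these transitions and, as in Shapley's original model, a probability of termination. Suppose for simplicity that $\lambda$ is atomless and the law is irreducible. We prove that every game driven by it has a stationary Markov perfect equilibrium if and only if the following holds. For each bounded measurable mapping $e$ into a Euclidean space, every non-null set supports a nonzero bounded function $x$ such that
\[
\int x(s')e(s')\,Q_k(\mathrm{d}s'|s)=0\quad\text{for all $k$ and almost all $s$.}
\]
We call this condition nowhere injectivity. Theorems~\ref{thm-suff} and \ref{thm-nec} give the characterization in general, with atoms and without irreducibility.

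The main contribution is the necessity. A single failure of convexity is turned into a game with no stationary equilibrium, on the given state space and with the given transitions. That game has infinite action sets and uses termination. Theorem~\ref{thm-finite} dispenses with both when the set of available transitions is the same at all states. The conditions in \cite{Duggan2012}, \cite{HS2017} and \cite{Nowak2003} are restrictions of this kind. The theorem also gives finite action sets for irreducible reversible Markov chains.

Several concrete statements follow.
\begin{itemize}
\item Let $\lambda$ be atomless. All games with $\cF$-measurable transition densities have stationary equilibria if and only if the $\sigma$-algebra of the state space is nowhere equivalent to $\cF$ (Corollary~\ref{coro-ne}).
\item If the next state is a real normal variable with unit variance, then existence is guaranteed if and only if its conditional mean takes finitely many values, up to null sets (Proposition~\ref{prop-neg}).
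\item Equilibria exist if in each period some component of the state is redrawn exogenously, even when the players control which component that is (Proposition~\ref{prop-pos}). This case is not covered by \cite{HS2017}.
\end{itemize}
Finally, Theorem~\ref{thm-large} reads $Q_k(\cdot|s)$ as a reference group of player $s$, and characterizes the networks on which every large game has a pure-strategy Nash equilibrium.

Section~\ref{sec-basic} introduces the model and the conditions. Section~\ref{sec-suff} contains the existence results and Section~\ref{sec-converse} their converses. Section~\ref{sec-large} treats large games. The proofs are in the Appendix.

\section{Basics}\label{sec-basic}

Let $(S,\cS)$ be a standard Borel space with a probability measure $\lambda$. Write $S_a$ for the countable set of points of positive measure, and $S_c=S\setminus S_a$. Sets and functions are Borel measurable, and ``null'' and ``a.e.'' refer to $\lambda$. We identify $L_\infty(E)$ with the set of elements of $L_\infty(\lambda)$ that vanish outside $E$.

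A \emph{law of motion} is a sequence $\bQ=(Q_k)_{k\ge1}$ of transition probabilities from $S$ to $S$ such that $Q_k(\cdot|s)\ll\lambda$ for all $k$ and $s$. Repetitions are allowed. For a bounded mapping $f$ into a Euclidean space, put
\[
Q_kf(s)=\int_Sf(s')\,Q_k(\mathrm{d}s'|s),\qquad \bar Q=\sum_{k\ge1}2^{-k}Q_k .
\]
A set $D\subseteq B$ is \emph{closed in $B$} if $\bar Q(B\setminus D|s)=0$ for a.e.\ $s\in D$. The law is \emph{irreducible} if every set closed in $S$ has measure $0$ or $1$.

A \emph{discounted stochastic game} consists of the following.
\begin{enumerate}
\item There are finitely many players. Player $i$ has a compact metric action space $X_i$, a measurable nonempty compact valued correspondence $A_i(s)\subseteq X_i$ of feasible actions, and a discount factor $\beta_i\in[0,1)$.
\item The stage payoff $u_i(s,a)$ is bounded, measurable in $s$, and continuous in $a\in\prod_jX_j$.
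\item The transition $P(\cdot|s,a)$ is a measure on $S$ of mass at most one. It is measurable in $(s,a)$, and continuous in $a$ in total variation. With probability $1-P(S|s,a)$ the game ends, and no further payoffs accrue.\footnote{Equivalently, play moves to an added absorbing state with zero payoffs. These games therefore belong to the standard model of \cite{HS2017} and \cite{NR1992}.}
\end{enumerate}
The game is \emph{non-terminating} if $P(S|s,a)\equiv1$. It is \emph{driven by $\bQ$} if, for all $(s,a)$, the measure $P(\cdot|s,a)$ lies in the total variation closure of $\co\{0,Q_1(\cdot|s),Q_2(\cdot|s),\dots\}$. Every non-terminating game with absolutely continuous transitions is driven by a law of motion: take $Q_k(\cdot|s)=P(\cdot|s,a^k)$ for a dense sequence $(a^k)$.

A stationary strategy of player $i$ assigns measurably to each state $s$ a probability measure on $A_i(s)$. A profile of such strategies is a \emph{stationary Markov perfect equilibrium}, or briefly a \emph{stationary equilibrium}, if it is a Nash equilibrium for the expected discounted sums of payoffs from every initial state.

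\begin{defn}\label{defn-clp}
The law $\bQ$ has the \textbf{conditional Lyapunov property} if the following holds for every $d\ge1$. Given a non-null set $B$, a bounded mapping $e\colon S\to\bR^d$ that vanishes on $S_a$, and a function $p\colon S\to[0,1]$, there are a non-null set $D$ closed in $B$ and a set $H\subseteq D$ such that
\begin{equation}\label{eq-clp}
Q_k(1_He)=Q_k(1_D\,p\,e)\quad\text{a.e.\ on $D$, for all $k$.}
\end{equation}
\end{defn}

Thus a lottery $p$ can be replaced by an event $H$ on some terminal part of $B$, and the change cannot be detected from within that part. The next condition is easier to check.

\begin{defn}\label{defn-ni}
The law $\bQ$ is \textbf{nowhere injective} if the following holds for every $d\ge1$. Given a non-null set $E\subseteq S_c$ and a bounded mapping $e\colon S\to\bR^d$, there is a nonzero $x\in L_\infty(E)$ such that $Q_k(xe)=0$ a.e.\ for all $k$.
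\end{defn}

For a fixed $e$, this is the thinness condition of Kingman and Robertson \cite{KR1968}; see also Knowles \cite{Knowles1975}. We say that either property \emph{fails in dimension $d$} if it is violated by some $\bR^d$-valued $e$.

As in \cite{HS2021}, $\cS$ is \emph{nowhere equivalent} to a sub-$\sigma$-algebra $\cF$ if there is no non-null set on which the traces of $\cS$ and $\cF$ agree up to null sets.

\section{Conditional expectation of correspondences and stationary equilibria}\label{sec-suff}

In this section, we relate the two conditions to the regularity of conditional expectations, and state the existence theorem.

Call a correspondence $F$ from $S$ to a Euclidean space \emph{admissible} if it is bounded, measurable, nonempty and compact valued, and convex valued on $S_a$. Its conditional expectation given the previous state is
\[
CE_F=\{(Q_kf)_{k\ge1}\colon f\text{ is a measurable selection of }F\},
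\]
with the product of the $L_1$ norm topologies.

\begin{prop}\label{prop-reg}
The following statements are equivalent.
\begin{enumerate}
\item[A1] $\bQ$ is nowhere injective.
\item[A2] $CE_F=CE_{\co F}$ for every admissible $F$.
\item[A3] $CE_F$ is convex for every admissible $F$.
\item[A4] $CE_F$ is compact for every admissible $F$.
\end{enumerate}
They imply the conditional Lyapunov property. If $\bQ$ is irreducible and A1 fails in dimension $d$, then the conditional Lyapunov property fails in dimension $d$.
\end{prop}

Without irreducibility, Definition~\ref{defn-clp} is strictly weaker. For instance, it puts no restriction on a law that passes through finitely many stages and then rests at an atom.

\begin{thm}\label{thm-suff}
If $\bQ$ has the conditional Lyapunov property, then every game driven by $\bQ$ has a stationary Markov perfect equilibrium.
\end{thm}

Write $q_k(s'|s)$ for the density of $Q_k(\cdot|s)$ with respect to $\lambda$.

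\begin{prop}\label{prop-pos}
The law $\bQ$ is nowhere injective in each of the following cases, where all the functions $\rho_j$ and $q_{kj}$ are nonnegative.
\begin{enumerate}
\item $\cS$ is nowhere equivalent to $\cF$, and $q_k(s'|s)=\sum_{j=1}^m\rho_j(s')q_{kj}(s',s)$, where each $q_{kj}(\cdot,s)$ is $\cF$-measurable.
\item $(S,\lambda)=\prod_{j=0}^m(S_j,\lambda_j)$ with $\lambda_1,\dots,\lambda_m$ atomless, and
\[
q_k(s'|s)=\sum_{j=1}^m\rho_j(s')\,q_{kj}(s'_{-j},s),
\]
where $s'_{-j}$ omits the $j$-th coordinate.
\end{enumerate}
\end{prop}

Case~1 is the decomposable coarser transition kernel of \cite{HS2017}. Case~2 with $m=1$ has the form of the noisy games of \cite{Duggan2012}. For $m\ge2$, the identity of the noisy coordinate may depend on the state and the actions, and Case~2 does not reduce to Case~1.\footnote{On $[0,1]^2$, let the densities $(l+1)s_1^l$ and $(l+1)s_2^l$, $l\ge0$, be available. In a representation as in Case~1 with $m$ terms, the functions $1,s_1,\dots,s_1^m$ would be linearly dependent with $\cF$-measurable coefficients. Given $\cF$, the coordinate $s_1$ would then take at most $m$ values, and so would $s_2$. This contradicts nowhere equivalence.} Its proof uses purification with prescribed marginals, as in Gutmann, Kemperman, Reeds and Shepp \cite{GKRS1991} and Chen, He, Li and Sun \cite{CHLS2019}.

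\section{Converse results}\label{sec-converse}

We now show that the hypothesis of Theorem~\ref{thm-suff} is necessary for each individual law of motion.

\begin{thm}\label{thm-nec}
Suppose that the conditional Lyapunov property fails in dimension $d$. For every $\beta\in(0,1)$, there is a game driven by $\bQ$, with $d+1$ players and common discount factor $\beta$, that has no stationary Markov perfect equilibrium.
\end{thm}

Together with Theorem~\ref{thm-suff} and Proposition~\ref{prop-reg}, this gives the characterization.

\begin{coro}\label{coro-main}
Every game driven by $\bQ$ has a stationary Markov perfect equilibrium if and only if $\bQ$ has the conditional Lyapunov property. If $\bQ$ is irreducible, this is also equivalent to each of A1--A4.
\end{coro}

He and Sun \cite{HS2017} showed that their condition is minimal for their method of proof. Corollary~\ref{coro-main} concerns existence itself. The next result applies it to familiar dynamics, with $\lambda$ equivalent to Lebesgue measure.

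\begin{prop}\label{prop-neg}
\begin{enumerate}
\item Let $S=\bR^m$, and let the next state be $Ls+\varepsilon$, where $L$ is an invertible matrix and $\varepsilon$ has a positive density. Then the conditional Lyapunov property fails in dimension one.
\item Let $S=\bR$, and let $Q_k(\cdot|s)$ be normal with mean $m_k(s)$ and variance one. Let $\Lambda$ be the smallest closed subset of $\bR$ that contains $m_k(s)$ for all $k$ and a.e.\ $s$. Every game driven by $\bQ$ has a stationary equilibrium if and only if $\Lambda$ is finite.
\end{enumerate}
\end{prop}

In two broad cases, finite action sets suffice for the converse. A transition probability $Q$ is \emph{reversible} if $\pi(\mathrm{d}s)Q(\mathrm{d}s'|s)$ is symmetric for some $\sigma$-finite measure $\pi$ equivalent to $\lambda$.

\begin{thm}\label{thm-finite}
Suppose that nowhere injectivity fails in dimension $d$, and let $\beta\in(0,1)$. In each case below, some game driven by $\bQ$, with finite action sets and common discount factor $\beta$, has no stationary Markov perfect equilibrium.
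\begin{enumerate}
\item The measures $Q_k(\cdot|s)$ do not depend on $s$. The game can then be taken to be non-terminating, with $d+3$ players.
\item All $Q_k$ equal one irreducible and reversible $Q$. The game can then be taken to have $2d+3$ players.
\end{enumerate}
\end{thm}

Since $L_1(\lambda)$ is separable, Case~1 applies to any closed convex set of probability densities. Hence, among closed convex restrictions on the transition densities, those that guarantee existence in non-terminating games are exactly the nowhere injective ones. This is so whether the action sets are finite or compact. The restriction to $\cF$-measurable densities gives a counterpart of Theorem~4 in \cite{HS2021} for stochastic games.

\begin{coro}\label{coro-ne}
Let $\lambda$ be atomless and let $\cF$ be a sub-$\sigma$-algebra of $\cS$. The following statements are equivalent.
\begin{enumerate}
\item $\cS$ is nowhere equivalent to $\cF$.
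\item Every game whose transitions have $\cF$-measurable densities has a stationary equilibrium.
\item Every such game that is non-terminating, with four players and finite action sets, has a stationary equilibrium.
\end{enumerate}
\end{coro}

The implication from 1 to 2 is due to \cite{HS2017}.

\begin{rmk}
Neither termination nor infinite action sets can be dropped from Theorem~\ref{thm-nec} in general. If all $Q_k$ coincide and the game is non-terminating, then actions do not affect the state, and equilibria of the stage games form a stationary equilibrium. Next, let $S=[0,1]\cup\{*\}$, where $\lambda$ is the average of Lebesgue measure and the point mass at $*$. Let each point of $[0,1]$ lead to $*$, and let every density on $[0,1]$ be available at $*$. This law is irreducible and is not nowhere injective. A game with finite action sets uses only finitely many transitions at $*$, so it is also driven by a nowhere injective law and has a stationary equilibrium. We do not characterize existence with finite actions for an arbitrary law.
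\end{rmk}

The proofs draw on three earlier ideas. Best responses that oscillate faster as a discrepancy shrinks come from Khan, Rath and Sun \cite{KRS1997}, and are also used in \cite{HS2021}. Negative feedback, combined with a perturbation too irregular to match any continuation value, comes from \cite{LM2015}. Matching pennies is a familiar device for encoding a number in a mixed action; see \cite{DGP2009}. The difficulty here is that the transitions are given. In Theorem~\ref{thm-nec}, different states see different averages of the discrepancy, and one set of payoffs must defeat every such profile of averages.

\section{Large games}\label{sec-large}

Let $\lambda$ be atomless, and regard $S$ as a space of players. The measure $Q_k(\cdot|s)$ now describes the $k$-th reference group of player $s$. A \emph{large game on $\bQ$} consists of the following.
\begin{enumerate}
\item A nonempty compact action set $A$ in a Euclidean space.
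\item A payoff function $G\colon S\times A\times(\co A)^{\bN}\to\bR$, measurable in the first variable and jointly continuous in the other two.
\end{enumerate}
A \emph{pure-strategy Nash equilibrium} is a mapping $f\colon S\to A$ such that $f(s)$ maximizes $G(s,\cdot,(Q_kf(s))_k)$ for a.e.\ $s$.

\begin{thm}\label{thm-large}
Every large game on $\bQ$ has a pure-strategy Nash equilibrium if and only if $\bQ$ has the conditional Lyapunov property.
\end{thm}

If $Q_k(\cdot|s)=\lambda$, payoffs depend on the average action, as in Schmeidler \cite{Schmeidler1973}. If the $Q_k$ do not depend on $s$ and are dense among the $\cF$-measurable densities, payoffs depend on $E(f|\cF)$, as in \cite{HS2018} and \cite{HS2021}. A single kernel gives a directed, normalized version of the graphon games in \cite{PO2023}.

\section{Appendix}

\subsection{Mathematical preliminary}

Bounded weak$^*$ closed subsets of $L_\infty(\lambda)$ are compact and metrizable. Suppose that a bounded sequence $f_m$ converges weak$^*$ to $f$. Then $Q_kf_m(s)\to Q_kf(s)$ for every $k$ and $s$. Moreover, $\int f_m\varphi\rmd\lambda\to\int f\varphi\rmd\lambda$ uniformly over $\varphi$ in any norm compact subset of $L_1(\lambda)$.

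Let $E\subseteq S_c$ be non-null. Under the normalized restriction of $\lambda$, it carries independent variables $U_1,U_2,\dots$ that are uniform on $[0,1]$. For bounded $\varphi$, the functions $\varphi(U_m)-\int_0^1\varphi$ are bounded and orthogonal, so they converge weak$^*$ to zero. This has two consequences.
\begin{itemize}
\item For a real function $f$ on $E$, the pair $(f,U_m)$ converges in distribution to $(f,U)$, where $U$ is uniform and independent of $f$.
\item For $p\colon E\to[0,1]$, the indicators of $\{U_m<p\}$ converge weak$^*$ to $p$.
\end{itemize}
Let $L_0(E)$ be the space of real functions on $E$ with convergence in measure.

\begin{lem}\label{lem-wild}
For every $\sigma$-compact set $\cK\subseteq L_0(E)$, there is $\tau\colon E\to[1,2]$ such that $\lambda(\tau=f)=0$ for all $f\in\cK$.
\end{lem}

\begin{proof}
The functions from $E$ to $[1,2]$ form a complete metric space under the $L_1$ norm. By Baire's theorem, it suffices to show that, for compact $\cK$ and $\epsilon>0$, the set
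\[
Z=\{\tau\colon \lambda(\tau=f)\ge\epsilon\text{ for some }f\in\cK\}
\]
is closed and has empty interior.

Let $\tau_m\in Z$ converge to $\tau$, and let $f_m\in\cK$ be corresponding functions. Along a subsequence, $\tau_m\to\tau$ and $f_m\to f\in\cK$ a.e. The set $\limsup_m\{\tau_m=f_m\}$ has measure at least $\epsilon$, and $\tau=f$ a.e.\ on it. So $Z$ is closed.

Given $\tau$ and $\delta\in(0,1)$, put $\tau_m=(1-\delta)\tau+\delta(1+U_m)$, which is within $\delta$ of $\tau$. Suppose that all $\tau_m$ belong to $Z$. Along a subsequence, the corresponding $f_m$ converge in measure to some $f$. Then $\tau_m-f_m$ converges in distribution to the sum of $(1-\delta)\tau+\delta-f$ and an independent variable $\delta U$. This limit has no atoms, so $\lambda(\tau_m=f_m)\to0$, a contradiction.
\end{proof}

Consider an $n$-player game driven by $\bQ$ and a bounded $v\colon S\to\bR^n$. Let $\Gamma(s,v)$ be the one-shot game with action sets $A_i(s)$ and payoffs
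\[
u_i(s,a)+\beta_i\int_Sv_i(s')\,P(\mathrm{d}s'|s,a).
\]
Let $N(s,v)$ be the set of payoff vectors of its mixed Nash equilibria. Both objects depend on $v$ only through $(Q_kv(s))_k$. The following facts are standard; see \cite{NR1992} and \cite{HS2017}.

\begin{lem}\label{lem-standard}
\begin{enumerate}
\item $N(s,v)$ is nonempty and compact. It is measurable in $s$, and upper hemicontinuous in $v$ on bounded sets with the weak$^*$ topology.
\item A stationary equilibrium exists if and only if some bounded $v$ satisfies $v(s)\in N(s,v)$ for all $s$.
\end{enumerate}
\end{lem}

In the second statement, it is enough that $v(s)\in N(s,v)$ a.e. Indeed, on a null set one may replace $v$ by a measurable selection of $N(\cdot,v)$, and this changes none of the games $\Gamma(s,v)$.

\subsection{Proofs of the results in Section~\ref{sec-suff}}

\begin{lem}\label{lem-purify}
\begin{enumerate}
\item If $\bQ$ is nowhere injective, then Definition~\ref{defn-clp} holds with $D=B$.
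\item Suppose that $\bQ$ has the conditional Lyapunov property. Let $B$ be non-null, and let $F$ be a bounded, measurable, nonempty compact valued correspondence into $\bR^n$. Let $v$ be a selection of $\co F$ on $B$ with $v(s)\in F(s)$ on $B\cap S_a$. Then there are a non-null set $D$ closed in $B$ and a selection $f$ of $F$ on $D$ such that
\[
Q_k\big(1_D(f-v)\big)=0\quad\text{a.e.\ on $D$, for all $k$.}
\]
If $\bQ$ is nowhere injective, one can take $D=B$.
\end{enumerate}
\end{lem}

\begin{proof}
1. We use the extreme point argument of Lindenstrauss \cite{Lindenstrauss1966}. The set of $y\colon B\to[0,1]$ with $Q_k(1_B(y-p)e)=0$ a.e.\ for all $k$ is nonempty, convex and weak$^*$ compact. Let $y$ be an extreme point. Suppose that $E=\{s\in B\cap S_c\colon\epsilon\le y(s)\le1-\epsilon\}$ is non-null for some $\epsilon>0$. Take $x$ as in Definition~\ref{defn-ni}, scaled so that $|x|\le\epsilon$. Then both $y+x$ and $y-x$ lie in the set, a contradiction. Thus $y\in\{0,1\}$ a.e.\ on $B\cap S_c$. Since $e$ vanishes on $S_a$, the set $H=\{y=1\}$ satisfies \eqref{eq-clp}.

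2. By the measurable form of Carath\'eodory's theorem (see \cite[Chapter~IV]{CV1977}), $v$ is a convex combination, with measurable weights, of finitely many selections $f_1,\dots,f_m$ of $F$. We may take all of them equal to $v$ on $B\cap S_a$. We use induction on $m$, the case $m=1$ being trivial.

Write $v=g+p(f_m-g)$, where $g$ is a measurable convex combination of $f_1,\dots,f_{m-1}$. Apply Definition~\ref{defn-clp} with $e=1_B(f_m-g)$ to obtain $D_1$ and $H$. Put $v'=g+1_He$ on $D_1$. Then $Q_k(1_{D_1}(v'-v))=0$ a.e.\ on $D_1$. Also, $v'$ is a convex combination of the $m-1$ selections $1_Hf_m+1_{D_1\setminus H}f_j$, $j<m$. The induction hypothesis, applied to $v'$ on $D_1$, gives $D$ and $f$. The set $D$ is closed in $D_1$, hence in $B$. On $D$ we have a.e.
\[
Q_k\big(1_D(f-v)\big)=Q_k\big(1_D(f-v')\big)+Q_k\big(1_{D_1}(v'-v)\big)=0 .
\]
Under nowhere injectivity, part~1 allows us to keep the set $B$ at every step.
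\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-reg}]
Lemma~\ref{lem-purify} with $B=S$ shows that A1 implies A2. The selections of $\co F$ form a convex weak$^*$ compact set, on which $f\mapsto(Q_kf)_k$ is affine and continuous. So A2 implies A3 and A4.

Conversely, given $E$ and $e$, let $F=\{-1_Ee,1_Ee\}$. The zero sequence is the midpoint of two elements of $CE_F$. It is also the limit of the elements generated by the selections $\operatorname{sgn}(U_m-\frac12)1_Ee$. Under A3 or A4, it therefore belongs to $CE_F$. This gives $x\in L_\infty(E)$ with $|x|=1$ on $E$ and $Q_k(xe)=0$ a.e.\ for all $k$.

By Lemma~\ref{lem-purify}, A1 implies the conditional Lyapunov property. Finally, let $\bQ$ be irreducible, and let $(E,e)$ violate A1. Consider $B=S$, the mapping $1_Ee$, and $p=\frac12$. If $D$ and $H$ satisfied Definition~\ref{defn-clp}, then $D$ would have full measure. The nonzero function $x=1_E(1_H-\frac12)$ would then satisfy $Q_k(xe)=0$ a.e.\ for all $k$, a contradiction.
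\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-suff}]
Let $R=\max_i\sup|u_i|/(1-\max_i\beta_i)$. Let $V$ be the weak$^*$ compact set of mappings from $S$ to $[-R,R]^n$. For $v\in V$, we have $N(s,v)\subseteq[-R,R]^n$.

\medskip\noindent\emph{Step 1: a maximal partial solution.}
Call $(C,v)$ a partial solution if $C$ is closed in $S$, $v\in V$, and $v(s)\in N(s,v)$ a.e.\ on $C$. Since $C$ is closed, only the restriction of $v$ to $C$ matters. The empty set gives a partial solution. Order partial solutions by extension, modulo null sets. Every chain has a countable subchain with the same supremum of $\lambda(C)$, and the union of this subchain is an upper bound. By Zorn's lemma, there is a maximal partial solution $(C,v^0)$. By Lemma~\ref{lem-standard}, it suffices to show that $B=S\setminus C$ is null. Suppose that it is not.

\medskip\noindent\emph{Step 2: a convexified extension.}
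This step follows \cite{NR1992}, with the atoms treated separately as in \cite{Nowak2003} and \cite{JN2016}. Let $V_0=\{v\in V\colon v=v^0\text{ on }C\}$. Let $\Sigma$ be the product, over $s\in B\cap S_a$, of the sets of mixed action profiles at $s$. To $(v,\sigma)\in V_0\times\Sigma$, assign all $(v',\sigma')\in V_0\times\Sigma$ such that
\begin{itemize}
\item $v'(s)\in\co N(s,v)$ a.e.\ on $B\cap S_c$;
\item for $s\in B\cap S_a$ and each $i$, $\sigma_i'(s)$ is a best response to $\sigma_{-i}(s)$ in $\Gamma(s,v)$, and $v_i'(s)$ is its payoff.
\end{itemize}
This correspondence has nonempty convex values. To see that its graph is closed, take a convergent sequence $(v_m,\sigma_m,v_m',\sigma_m')$ in the graph. The conditions at the atoms pass to the limit, because the payoffs of $\Gamma(s,v_m)$ converge uniformly in actions. By Mazur's theorem, a sequence of convex combinations of the tails of $(v_m')$ converges a.e.\ to $v'$. Since $\co N(s,\cdot)$ is upper hemicontinuous with compact convex values, $v'(s)\in\co N(s,v)$ a.e.\ on $B\cap S_c$.

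The Kakutani--Fan--Glicksberg theorem \cite[Corollary~17.55]{AB2006} now yields $v\in V_0$ with $v(s)\in\co N(s,v)$ a.e.\ on $B$ and $v(s)\in N(s,v)$ on $B\cap S_a$.

\medskip\noindent\emph{Step 3: purification.}
Apply Lemma~\ref{lem-purify} to $F=N(\cdot,v)$ to obtain $D$ and $f$. Let $\tilde v$ equal $f$ on $D$ and $v$ elsewhere. The set $C\cup D$ is closed in $S$, and $Q_k\tilde v=Q_kv$ a.e.\ on it for all $k$. Hence $N(s,\tilde v)=N(s,v)$ a.e.\ on $C\cup D$. So $(C\cup D,\tilde v)$ is a partial solution, contrary to maximality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pos}]
Fix $E$ and $e$. Shrink $E$ so that all $\rho_j$ are bounded on it.

1. The theorem of Dynkin and Evstigneev \cite{DE1976} states that, under nowhere equivalence, a bounded measurable compact valued correspondence into a Euclidean space has the same conditional expectation given $\cF$ as its convex hull. Apply it to $\{\pm1_E(e_i\rho_j)_{i,j}\}$. We obtain $x\in L_\infty(E)$ with $|x|=1$ on $E$ such that each $xe_i\rho_j$ has conditional expectation zero given $\cF$. Thus $Q_k(xe)=0$.

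2. Fix an integer $J>md$. Draw independently one point from $\lambda_0$ and $J$ points from each of $\lambda_1,\dots,\lambda_m$. These determine a random grid of states $s^\alpha$, $\alpha\in\{1,\dots,J\}^m$, each with law $\lambda$. By Jensen's inequality, applied one coordinate at a time, the grid lies in $E$ with probability at least $\lambda(E)^{J^m}$.

For each $j$, each line $\ell$ of the grid in direction $j$, and each $i\le d$, consider the equation
\[
\sum_{\alpha\in\ell}c_\alpha\,e_i(s^\alpha)\rho_j(s^\alpha)=0 .
\]
There are $mdJ^{m-1}<J^m$ equations. Choose measurably a solution with $\max_\alpha c_\alpha=\max_\alpha|c_\alpha|=1$. The $J$ points drawn from $\lambda_j$ are almost surely distinct. Hence there is an event $\Omega$ of positive probability on which
\begin{itemize}
\item the grid lies in $E$;
\item $c_{\alpha^*}=1$ for a fixed index $\alpha^*$;
\item for each $j\ge1$, the points drawn from $\lambda_j$ lie, in order, in fixed disjoint sets $S_{j1},\dots,S_{jJ}$.
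\end{itemize}
The signed measure $\xi=\mathbb{E}[1_\Omega\sum_\alpha c_\alpha\delta_{s^\alpha}]$ has a density $x\in L_\infty(E)$. It is nonzero, because it gives positive mass to $S_0\times\prod_jS_{j\alpha_j^*}$. The equations imply $\int xe_i\rho_j\psi\rmd\lambda=0$ for every bounded $\psi$ that does not depend on the $j$-th coordinate. By truncation and dominated convergence, this also holds for $\psi=q_{kj}(\cdot,s)$. Thus $Q_k(xe)=0$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec-converse}}

We first build a system of relations with no solution, and then a game whose equilibria would solve it.

Let $(B,e,p)$ violate Definition~\ref{defn-clp}. We may assume that $|e_i|\le1$ and that $e$ vanishes outside $E=B\cap S_c$. The set $E$ is non-null, since otherwise $D=B$ would satisfy \eqref{eq-clp}.

\begin{lem}\label{lem-system}
There are a function $\gamma\colon S\to[0,\frac1{16}]$ and a function $g\colon S\times\bR\to[-1,1]$, measurable in $s$, continuous in the second variable and zero for $s\notin E$, with the following property. For any $\kappa\in(0,1]$, no mappings $\zeta\colon S\to[0,1]$, $h\colon S\to[0,1/\kappa]$ and $v\colon S\to\bR^d$ satisfy the following relations a.e., where $\theta=\kappa\bar Qh$:
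\begin{align}
v&=(\zeta-p)e,\label{eq-v}\\
h&=1_B\Big[1_E\,\zeta(1-\zeta)+\kappa\gamma\sum_{i=1}^d\sum_{k\ge1}2^{-k}|Q_kv_i|+\frac\theta4\Big],\label{eq-h}\\
\zeta(s)&=1\ \text{ if }g(s,\theta(s))>0,\qquad\zeta(s)=0\ \text{ if }g(s,\theta(s))<0.\label{eq-z}
\end{align}
\end{lem}

The function $h$ measures the failure of $\zeta$ to purify $p$, so it must be positive on $B$. We choose $g$ so that any positive $h$ produces an approximate purification whose error is smaller still.

\begin{proof}
\emph{Step 1: thresholds.}
The restrictions to $E$ of the functions $\bar Qf$, $f\in L_\infty(\lambda)$, form a $\sigma$-compact linear subspace of $L_0(E)$. By Lemma~\ref{lem-wild}, there is $\tau\colon E\to[1,2]$ such that
\begin{equation}\label{eq-avoid}
\bar Qf\ne2^{-j}\tau\quad\text{a.e.\ on $E$, for each $f\in L_\infty(\lambda)$ and $j\ge0$.}
\end{equation}
Let $W$ be the weak$^*$ compact set of functions from $S$ to $[0,1]$. For $j\ge0$ and $f\in W$, put
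\[
I_j(s)=\big(2^{-j-1}\tau(s),\,2^{-j}\tau(s)\big),\qquad E_j(f)=\{s\in E\colon\bar Qf(s)\in I_j(s)\}.
\]
If $f_m\to f$ in $W$, then $\bar Qf_m\to\bar Qf$ pointwise. By \eqref{eq-avoid}, it follows that $1_{E_j(f_m)}\to1_{E_j(f)}$ a.e. Hence, for fixed $i,j,k,s$, the mapping $f\mapsto1_{E_j(f)}e_i\,q_k(\cdot|s)$ is continuous from $W$ to $L_1(\lambda)$. In particular, its range is norm compact.

\medskip\noindent\emph{Step 2: uniform approximate purifications.}
For $H\subseteq E$, define
\[
\epsilon_j^H(s)=\sum_{i=1}^d\sum_{k\ge1}2^{-k}\sup_{f\in W}\big|Q_k\big(1_{E_j(f)}(1_H-p)e_i\big)(s)\big| .
\]
This function is bounded by $d$. It is measurable, because each supremum can be taken over a fixed countable dense subset of $W$. For $H=\{U_m<p\}$, the compactness in Step~1 gives $\epsilon_j^H(s)\to0$ as $m\to\infty$, for every $s$. By dominated convergence, we can choose $H_j$ so that $\epsilon_j=\epsilon_j^{H_j}$ has integral at most $4^{-j}$. Put
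\[
\gamma=\frac1{16}\Big(1+\sum_{j\ge0}2^j\epsilon_j\Big)^{-1}.
\]
Then $\gamma>0$ a.e., and $\gamma\epsilon_j\le2^{-j-4}$ for all $j$. For $s\in E$, let
\[
g(s,t)=\sum_{j\ge0}\big(2\cdot1_{H_j}(s)-1\big)\dist\big(t,\bR\setminus I_j(s)\big).
\]
The intervals $I_j(s)$ are disjoint, so $g(s,\cdot)$ is Lipschitz and bounded by one. On $I_j(s)$, it is positive if $s\in H_j$ and negative otherwise.

Suppose from now on that $(\zeta,h,v)$ solves \eqref{eq-v}--\eqref{eq-z}.

\medskip\noindent\emph{Step 3: $h$ and $\theta$ are positive a.e.\ on $B$.}
Let $D=\{s\in B\colon h(s)=0\}$. The three nonnegative terms in \eqref{eq-h} vanish a.e.\ on $D$. Since $\theta=0$ there, $D$ is closed in $B$. Moreover, $\zeta\in\{0,1\}$ a.e.\ on $D\cap E$, and $Q_kv=0$ a.e.\ on $D$. As $v$ vanishes outside $B$, the set $H=D\cap\{\zeta=1\}$ satisfies \eqref{eq-clp}. By the choice of $(B,e,p)$, the set $D$ is null.

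The set $D_0=\{s\in B\colon\bar Q(B|s)=0\}$ is also closed in $B$, and satisfies \eqref{eq-clp} with $H=\emptyset$. So it too is null. Since $h>0$ a.e.\ on $B$, we have $\theta>0$ on $B\setminus D_0$.

\medskip\noindent\emph{Step 4: contraction.}
Let $M>0$ be the essential supremum of $h$, and let $f=\kappa h\in W$. Then $\theta=\bar Qf\le\min\{1,M\}$ everywhere. By Step~3 and \eqref{eq-avoid}, the sets $E_j(f)$ partition $E$ up to a null set. By \eqref{eq-z}, $\zeta=1_{H_j}$ a.e.\ on $E_j(f)$. So the first term in \eqref{eq-h} vanishes a.e., and
\[
v=\sum_{j\ge0}1_{E_j(f)}(1_{H_j}-p)e\quad\text{a.e.}
\]
The set $E_j(f)$ is empty unless $2^{-j-1}<M$. Therefore, almost everywhere,
\[
h\le\sum_{j\colon2^{-j}<2M}\gamma\epsilon_j+\frac M4\le\sum_{j\colon2^{-j}<2M}2^{-j-4}+\frac M4\le\frac M2 .
\]
This contradicts the definition of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nec}]
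Let $n=d+1$, and number the players $0,1,\dots,d$, with indices taken modulo $n$.

\medskip\noindent\emph{The game.}
Player $i$ chooses two sequences $r_i$ and $b_{i-1}$ in $[-1,1]^{\bN}$. The first will report her own continuation values, and the second will copy the report of player $i-1$. In addition, player $0$ chooses $y\in[0,1]$ and player $1$ chooses $z\in\{0,1\}$.

At a state outside $B$, payoffs are zero and the game ends. For $s\in B$, let
\[
P(\cdot|s,a)=\eta\sum_{k\ge1}2^{-k}\Big[2n+\sum_{j=0}^d(r_{jk}-b_{jk})\Big]Q_k(\cdot|s),\qquad\eta=\frac{1-\beta}{4n+5}.
\]
The weights are nonnegative, with sum at most $4n\eta<1$. So the game is driven by $\bQ$, and $P$ is continuous in $a$ in total variation. The stage payoffs at $s\in B$ are
\[
u_i=\Phi_i-\sum_{k\ge1}2^{-k}\Big[\frac{r_{ik}^2-b_{ik}^2}2+2n\,b_{ik}+2|b_{i-1,k}-r_{i-1,k}|\Big],
\]
where, with $\gamma$ and $g$ from Lemma~\ref{lem-system},
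\begin{align*}
\Phi_0&=-1_E(s)(y-z)^2-\gamma(s)\sum_{i=1}^d\sum_k2^{-k}|r_{ik}|-\frac14\sum_k2^{-k}|b_{0k}|,\\
\Phi_1&=(y-p(s))e_1(s)+(z-y)\,g\Big(s,\sum_k2^{-k}|r_{0k}|\Big),\\
\Phi_i&=(y-p(s))e_i(s),\qquad2\le i\le d.
\end{align*}
These payoffs are continuous in actions and bounded by $3n+5$. Note that $\Phi_i$ involves neither $r_i$ nor $b_{i-1}$.

\medskip\noindent\emph{Its equilibria.}
Suppose that a stationary equilibrium exists. Then there is a bounded $v=(v_0,\dots,v_d)$ with $v(s)\in N(s,v)$ for all $s$. It vanishes outside $B$, and $|v_i|\le(3n+5)/(1-\beta)$. Put $\kappa=\beta\eta$, so that $\kappa|v_i|\le1$.

Fix $s\in B$ and a mixed equilibrium of $\Gamma(s,v)$ with payoff $v(s)$. Let $w_{ik}=\kappa Q_kv_i(s)\in[-1,1]$. The payoff of player $i$ in $\Gamma(s,v)$ is
\begin{equation}\label{eq-total}
u_i+\sum_k2^{-k}\Big[2n+\sum_j(r_{jk}-b_{jk})\Big]w_{ik}.
\end{equation}
It is additively separable in the coordinates that she chooses.

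Up to the factor $2^{-k}$, her coordinate $r_{ik}$ enters through $r_{ik}w_{ik}-r_{ik}^2/2$. Hence $r_{ik}=w_{ik}$ with probability one, for all $i$ and $k$. Her coordinate $b_{i-1,k}$ enters through $-b_{i-1,k}w_{ik}-2|b_{i-1,k}-r_{i-1,k}|$. Since $|w_{ik}|\le1$, it equals $r_{i-1,k}$ with probability one. With $b=r=w$, the expression \eqref{eq-total} reduces to $\Phi_i$.

Let $\zeta(s)$ be the probability that $z=1$ under the stationary equilibrium. For $s\in E$, the unique optimal choice of $y$ is $\zeta(s)$. So $(y-z)^2$ has mean $\zeta(s)(1-\zeta(s))$, and $z-y$ has mean zero. For $s\notin E$, both $e$ and $g$ vanish. Thus $(v_1,\dots,v_d)$ satisfies \eqref{eq-v}.

Since $\Phi_0\le0$, the function $h=-v_0$ takes values in $[0,1/\kappa]$. Therefore $\sum_k2^{-k}|w_{0k}|=\kappa\bar Qh(s)=\theta(s)$, and the formula for $\Phi_0$ gives \eqref{eq-h}. The optimality of $z$ gives \eqref{eq-z}. This contradicts Lemma~\ref{lem-system}.
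\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-neg}]
Both laws are irreducible, so it is enough to examine nowhere injectivity.

1. Let $E$ be a ball and $e=1$. Let $\varphi$ be the density of $-\varepsilon$. If $x\in L_\infty(E)$ and $Qx=0$ a.e., then $x*\varphi=0$ a.e. The Fourier transform of $\varphi$ is nonzero near the origin, so that of $x$ vanishes there. The latter is analytic, and hence $x=0$.

2. If $\Lambda$ is finite, then Definition~\ref{defn-ni} imposes finitely many linear equations on an infinite-dimensional space, and so it holds.

Suppose that $\Lambda$ is infinite. Let $E=[0,1]$, and let $\mathcal L\subseteq C[0,1]$ be the span of the functions $\exp(mt)$, $m\in\Lambda$. If $x\in L_\infty(E)$ and $Q_k(xe_i)=0$ a.e.\ for all $k$, then $x(t)e_i(t)\exp(-t^2/2)$ is orthogonal to $\mathcal L$ under Lebesgue measure. If $\Lambda$ has an accumulation point, analyticity in $m$ shows that nowhere injectivity fails with $e=1$. Otherwise $\Lambda$ is unbounded. It then suffices to find $\psi\in C[0,1]$ such that $\mathcal L+\psi\mathcal L$ is dense in $C[0,1]$, and to take $e=(1,\psi)$.

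The quotients $f_1/f_2$, with $f_1,f_2\in\mathcal L$ and $f_2>0$, are dense in $C[0,1]$. This is essentially Somorjai's theorem \cite{Somorjai1976}, and we recall the argument. Choose $m_1<\dots<m_J$ in $\Lambda$ with gaps at least $R$. Choose positive multiples $\phi_j$ of $\exp(m_jt)$ such that $\phi_j(j/J)=\phi_{j+1}(j/J)$. On $[(j-1)/J,j/J]$, we have $\phi_l\le\exp(-R/J)\phi_j$ whenever $|l-j|\ge2$. So, for continuous $f$, the quotient $\sum_jf(j/J)\phi_j/\sum_j\phi_j$ is uniformly close to $f$ if first $J$ and then $R$ are taken large.

For $f\in C[0,1]$ and $\epsilon>0$, the set of $\psi$ with $\dist(f,\mathcal L+\psi\mathcal L)<\epsilon$ is open. It contains $(f_1+\delta f)/f_2$ for all $\delta>0$ and all $f_1,f_2$ as above, so it is dense. Baire's theorem, applied with a countable dense set of $f$ and rational $\epsilon$, gives the required $\psi$.
\end{proof}

With finite action sets, the function $g$ of Lemma~\ref{lem-system} is not available. The next lemma takes its place.

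\begin{lem}\label{lem-feedback}
Let $E\subseteq S_c$ be non-null. Let $K,\Theta\colon L_\infty(E)\to L_0(E)$ be linear mappings that send bounded weak$^*$ convergent sequences to sequences converging a.e.\ to the image of the limit. Assume that
\begin{enumerate}
\item if $x\,Kx\le0$ a.e., then $x=0$;
\item if $y\ge0$ and $y\ne0$, then $\Theta y\ne0$ a.e.
\end{enumerate}
Then there is $\tau\colon E\to[1,2]$ such that no $x\colon E\to[-1,1]$ satisfies
\begin{equation}\label{eq-feedback}
xw=-|w|\ \text{ a.e.},\qquad\text{where }w=Kx+\tau\,\Theta(1-|x|).
\end{equation}
\end{lem}

\begin{proof}
For each $m$, the set $\{-Kx/\Theta y\colon|x|\le1,\ 0\le y\le1,\ \int y\rmd\lambda\ge1/m\}$ is compact in $L_0(E)$. Apply Lemma~\ref{lem-wild} to the union of these sets to obtain $\tau$.

Let $x$ solve \eqref{eq-feedback}, and put $y=1-|x|$. If $y\ne0$, then $w\ne0$ a.e.\ by the choice of $\tau$. This forces $|x|=1$ a.e., a contradiction. Hence $y=0$. But then $w=Kx$ and $x\,Kx\le0$, so $x=0$, which is again a contradiction.
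\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Let $(E,e)$ violate Definition~\ref{defn-ni}, with $|e_i|\le1$. Any non-null subset of $E$ violates it as well.

\medskip\noindent\emph{The common structure.}
There are players $0,\dots,J-1$, a monitor and a chooser. Every action is a list of signs in $\{-1,1\}$. Player $i$ picks $a_i$, and player $0$ also picks $c$. The monitor picks $b_0,\dots,b_{J-1}$, and the chooser picks $z$. The transition has the form
\[
P(\cdot|s,a)=\nu_s+\eta\sum_{i=0}^{J-1}a_i\mu_{is}
\]
for signed measures $\mu_{is}$. Put $\kappa=\beta\eta$. The monitor's stage payoff is $\sum_ia_ib_i$. That of player $i$ is $-a_ib_i+\psi_i$, where $\psi_i$ involves none of the $a_j$. In both cases below, $\eta$ is so small that the value $v$ of any stationary equilibrium satisfies $\kappa|\int v_i\rmd\mu_{is}|<1$.

Suppose that a stationary equilibrium exists. Use bars for the means of the signs at $s$, and put $x(s)=\bar z$. In $\Gamma(s,v)$, the coefficient of $a_i$ in the expected payoff of player $i$ is $\kappa\int v_i\rmd\mu_{is}-\bar b_i$. If $\bar a_i>0$, then the monitor sets $\bar b_i=1$, so this coefficient is negative and $\bar a_i=-1$, a contradiction. The case $\bar a_i<0$ is symmetric. Hence $\bar a_i=0$, and the coefficient must vanish. We obtain
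\begin{equation}\label{eq-listen}
\bar b_i=\kappa\int v_i\rmd\mu_{is},\qquad v_i(s)=\bar\psi_i+\beta\int v_i\rmd\nu_s .
\end{equation}
The sign $c$ will appear only in the term $1_E(cz-1)$ of $\psi_0$. By the optimality of $c$, this term has mean $-y$, where $y=1_E(1-|x|)$.

\medskip\noindent\emph{Case 1.}
Let $q_k$ be the density of $Q_k$, let $\bar q=\sum_k2^{-k}q_k$, and put $\varphi_{ik}=e_i(q_k-\bar q)$. Consider the space of $f\in L_\infty(E)$ with $\int f\varphi_{ik}\rmd\lambda=0$ for all $i,k$. The mapping $f\mapsto\int fe\bar q\rmd\lambda$ is injective on this space, so its dimension is at most $d$. Split $E$ into $d+1$ non-null parts. One of them supports no nonzero element of the space, and we replace $E$ by that part.

Some $q_l-\bar q$ is then not a.e.\ zero on $E$. Shrinking $E$ again, we may assume that $q_l-\bar q$ has a constant nonzero sign on $E$, and that each $\varphi_{ik}$ is bounded on $E$. Choose $\delta_k>0$ with $\delta_k|\varphi_{ik}|\le2^{-k}$ on $E$ for all $i$.

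Take $J=d+1$ and $\eta=(1-\beta)/(6J)$. Identifying measures with their densities, let
\[
\nu_s=\bar q,\qquad\mu_{0s}=2^{-l}(q_l-\bar q),\qquad\mu_{is}=1_E(s)\sum_k\delta_k\varphi_{ik}(s)(q_k-\bar q)\quad(1\le i\le d).
\]
Each transition has the form $\bar q+\sum_kt_k(q_k-\bar q)$ with $|t_k|\le2^{-k}/6$, and so is a probability mixture of the $q_k$. Let
\[
\psi_0=1_E(cz-1),\qquad\psi_i=1_E\,z\,e_i\quad(1\le i\le d).
\]
Then $|v_i|\le3/(1-\beta)$ and $\|\mu_{is}\|\le2$, which gives the required bound. Define
\[
Kf=\kappa\sum_{i=1}^d\sum_k\delta_k\varphi_{ik}\int_Ef\varphi_{ik}\rmd\lambda,\qquad\Theta f=-\kappa2^{-l}\int_Ef(q_l-\bar q)\rmd\lambda .
\]
Since $\int_EfKf\rmd\lambda=\kappa\sum_{i,k}\delta_k(\int_Ef\varphi_{ik}\rmd\lambda)^2$, Lemma~\ref{lem-feedback} applies and gives $\tau$. Let the chooser's stage payoff be $-z(\sum_{i=1}^db_i+\tau b_0)$ on $E$, and zero elsewhere.

By \eqref{eq-listen}, up to additive constants, $v_0=-y$ and $v_i=1_Exe_i$ for $i\ge1$. Each $\mu_{is}$ has total mass zero. So on $E$ we have $\sum_{i\ge1}\bar b_i=K(1_Ex)$ and $\bar b_0=\Theta y$. The chooser does not affect the transition, so her optimality gives \eqref{eq-feedback}, a contradiction.

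\medskip\noindent\emph{Case 2.}
Shrink $E$ so that $\pi(E)<\infty$. Take $J=2d+1$, $\eta=(1-\beta)/(2J+4)$, $\mu_{is}=Q(\cdot|s)$ and $\nu_s=J\eta\,Q(\cdot|s)$. Each transition is a multiple of $Q(\cdot|s)$ by a number in $[0,1]$. For $1\le i\le d$, let
\[
\psi_0=1_E(cz-1)+b_0-Jb_0,\qquad\psi_i=1_E\,z\,e_i-Jb_i,\qquad\psi_{d+i}=b_i-Jb_{d+i}.
\]
The values of these players are bounded by $(J+4)/(1-\beta)$, which gives the required bound. For $f\in L_\infty(E)$, define on $E$
\[
Kf=\kappa^2\sum_{i=1}^de_i\,Q^2(fe_i),\qquad\Theta f=-\sum_{m\ge1}\kappa^mQ^mf .
\]
By reversibility, $\int_EfKf\rmd\pi=\kappa^2\sum_i\int_S(Q(fe_i))^2\rmd\pi$. This gives the first hypothesis of Lemma~\ref{lem-feedback}.

For the second, let $f\ge0$. The set of states at which $Q^mf=0$ for all $m\ge1$ is closed in $S$. If it is non-null, then it has full measure, so $Qf=0$ a.e. In that case $\{f=0\}$ is non-null and closed in $S$, and so $f=0$ a.e.

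Take $\tau$ from the lemma. Let the chooser's stage payoff be $-z(\sum_{i=1}^de_ib_{d+i}+\tau b_0)$ on $E$, and zero elsewhere. Since $\beta\int v_i\rmd\nu_s=J\bar b_i$, the identities \eqref{eq-listen} give
\[
v_0=-y+\kappa Qv_0,\qquad v_i=1_Exe_i,\qquad v_{d+i}=\kappa Qv_i .
\]
Thus $\bar b_0=\Theta y$ and $\sum_ie_i\bar b_{d+i}=K(1_Ex)$ on $E$. The chooser's optimality again gives \eqref{eq-feedback}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro-ne}]
Let $(q_k)$ be dense among the $\cF$-measurable probability densities, and let $\bQ$ be the resulting state-independent law. By Proposition~\ref{prop-pos}, Proposition~\ref{prop-reg} and Theorem~\ref{thm-suff}, statement~1 implies statement~2. Statement~3 is a special case of statement~2.

Suppose that $\cS$ and $\cF$ agree on a non-null set $E$. Each $x\in L_\infty(E)$ equals $1_Ef$ for some bounded $\cF$-measurable $f$. If $Q_kx=0$ for all $k$, then $\int x^2\rmd\lambda=\int xf\rmd\lambda=0$. So nowhere injectivity fails in dimension one. By Theorem~\ref{thm-finite}, statement~3 fails.
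\end{proof}

\subsection{Proof of the result in Section~\ref{sec-large}}

\begin{proof}[Proof of Theorem~\ref{thm-large}]
Suppose that the property holds. Let $V$ be the set of mappings from $S$ to $\co A$. For $v\in V$, let $N(s,v)$ be the set of maximizers of $G(s,\cdot,(Q_kv(s))_k)$ on $A$. By Berge's theorem and the measurable maximum theorem \cite[Theorems~17.31 and 18.19]{AB2006}, $N$ has the properties in part~1 of Lemma~\ref{lem-standard}. It depends on $v$ only through $(Q_kv(s))_k$. When $S_a$ is empty, Steps~1--3 in the proof of Theorem~\ref{thm-suff} use nothing else. They give $v$ with $v(s)\in N(s,v)$ a.e., which is a pure-strategy Nash equilibrium.

Suppose that the property fails. Take $\gamma$ and $g$ from Lemma~\ref{lem-system}, and let $\kappa=1/d$. Let $A=[0,1]^2\times[-1,1]^d$, with elements $(\zeta,h,v)$. The aggregates of a strategy profile include the numbers $Q_kh(s)$ and $Q_kv_i(s)$. They determine $\theta$, and together with $s$ and the player's own $\zeta$ they determine the right side of \eqref{eq-h}. Call it $\Psi$, and note that $0\le\Psi\le\frac14+\frac1{16}+\frac14$. Define the payoff by
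\[
G=\zeta\,g(s,\theta)-|h-\Psi|-\|v-(\zeta-p(s))e(s)\| .
\]
For each $\zeta$, a player can make both penalties zero. So every pure-strategy Nash equilibrium solves \eqref{eq-v}--\eqref{eq-z}. By Lemma~\ref{lem-system}, there is none.
\end{proof}

\end{document}
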